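# Finiteness and rectifiability of touchdown sets for the MEMS problem with variable permittivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the size of the touchdown set for the parabolic MEMS equation $u_t-\Delta u=\lambda f(x)(1-u)^{-p}$. The classical theorems on finiteness and dimension of singular sets require constant or monotone coefficients. Esteve and Souplet left open what happens for a general permittivity profile $f$, and whether touchdown on a whole interval, seen in simulations, really occurs.

Our first result holds in any smooth bounded domain of $\mathbb R^n$ and for every Hölder continuous profile. For all but countably many voltages $\lambda$, the touchdown set is covered by countably many Lipschitz hypersurfaces, and it is finite if $n=1$. An exceptional voltage must be a corner of the graph of the touchdown time. In the one-dimensional and radial cases we bound the number of touchdown points explicitly. For instance, an "M"-shaped profile produces at most two spheres at any nonexceptional voltage.

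Our second result holds for every voltage. The interior of the touchdown set is a union of connected components of the set where $f$ is real-analytic. If $f$ is analytic in the whole domain, the touchdown set is always rectifiable, and we determine the possible forms of the final profile.

## 1. Introduction

### 1.1. Mathematical problem and physical background

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a smooth bounded domain, and let $p,\lambda>0$. This paper concerns the problem
$$
\begin{cases}
u_t-\Delta u=\lambda f(x)(1-u)^{-p}, & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=0, & x\in\Omega,
\end{cases}\tag{1.1}
$$
under the standing assumption
$$
f\in C^\alpha(\overline\Omega)\ \text{ for some }\alpha\in(0,1),\qquad f\ge0,\qquad f\not\equiv0. \tag{1.2}
$$
For $p=2$, the unknown $u$ is the deflection of an elastic membrane attracted by a rigid electrode. The function $f$ is the permittivity profile, which is fixed when the device is built. The parameter $\lambda$, called the voltage, is set by the user. See [EGG] for the model.

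Let $T(\lambda)$ be the existence time of the classical solution. It is nonincreasing in $\lambda$, and the pull-in voltage $\lambda^*=\inf\{\lambda:T(\lambda)<\infty\}$ is finite (see [GG] and [ES1, Lemma 2.2]). For $\lambda>\lambda^*$, the *touchdown set* is
$$
\mathcal T(\lambda)=\{a\in\overline\Omega:\ u(x_j,t_j)\to1\text{ for some }x_j\to a,\ t_j\uparrow T(\lambda)\}.
$$

Much is known about the location of this set. Guo and Souplet [GS] showed that it contains no interior zero of $f$. Esteve and Souplet [ES1, ES2] excluded points of small permittivity, and constructed touchdown sets concentrated near two given points or spheres.

These results do not control its size. For the nonlinear heat equation with constant coefficients, Chen and Matano [CM] proved that one-dimensional blow-up sets are finite, and Velázquez [V2] bounded the $(n-1)$-dimensional measure of the blow-up set. As explained in [ES1, Section 1.3], these methods do not cover a general $f$. More recently, Wang and Yi [WY] proved, for constant $f$ and $p>1$, that the space-time touchdown set has parabolic dimension at most $n$. This bound is compatible with touchdown on an open set.

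We address the following questions, raised in [ES1, Section 1.3].

- Is the touchdown set finite when $n=1$, and of dimension at most $n-1$ in general?
- How many touchdown points can an "M"-shaped profile have?
- Can touchdown occur on a whole interval, as some simulations suggest?

### 1.2. Results (I): thin touchdown sets for all but countably many voltages

We call a set $S\subset\mathbb R^n$ *thin at* $a$ if some nonzero homogeneous polynomial vanishes at every limit of directions $(x_j-a)/|x_j-a|$, where $x_j\in S\setminus\{a\}$ and $x_j\to a$. We call $S$ *thin* if it is thin at each of its points.

We call $\lambda>\lambda^*$ a *corner* if
$$
\limsup_{h\downarrow0}\frac{T(\lambda+h)-T(\lambda)}h<\liminf_{h\downarrow0}\frac{T(\lambda)-T(\lambda-h)}h .
$$
A corner is a strict local maximum point of $\lambda'\mapsto T(\lambda')-r\lambda'$ for some rational $r$. Hence there are at most countably many corners.

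**Theorem 1.1 (Size of the touchdown set).** *Assume (1.2), and let $\lambda>\lambda^*$ not be a corner. Then $\mathcal T(\lambda)$ is thin. Consequently, for all but countably many $\lambda>\lambda^*$:*

*(i) $\mathcal T(\lambda)$ is covered by countably many Lipschitz hypersurfaces, and so has Hausdorff dimension at most $n-1$;*

*(ii) if $n=1$, then $\mathcal T(\lambda)$ is finite;*

*(iii) if $\Omega$ is a ball and $f$ is radial, then $\mathcal T(\lambda)$ is a finite union of concentric spheres.*

Here and below, the center counts as a sphere of radius zero. The dimension $n-1$ is optimal: if $f$ is radial and $f(0)=0$, then by [GS] the set $\mathcal T(\lambda)$ contains a sphere of positive radius for every $\lambda>\lambda^*$.

In cases (ii) and (iii) there is an explicit bound. We say that a function of one variable *has at most $k$ bumps* if each of its strict superlevel sets has at most $k$ connected components.

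**Theorem 1.2 (Number of touchdown points).** *Assume (1.2), and let $\lambda>\lambda^*$ not be a corner.*

*(i) If $n=1$ and $f$ has at most $k$ bumps, then $\mathcal T(\lambda)$ has at most $2k$ points.*

*(ii) If $\Omega=B_R$ and $f$ is a function of $|x|$ with at most $k$ bumps on $[0,R]$, then $\mathcal T(\lambda)$ consists of at most $2k$ spheres.*

The "M"-shaped profiles of [ES1] are first nondecreasing and then nonincreasing in $|x|$, so (ii) applies with $k=1$. Away from corners they give at most two spheres, hence at most four points when $n=1$.

### 1.3. Results (II): touchdown on open sets and analytic profiles

The next results hold for every voltage. Let $\Omega_f$ be the largest open subset of $\Omega$ on which $f$ is real-analytic.

**Theorem 1.3 (Interior of the touchdown set).** *Assume (1.2), let $\lambda>\lambda^*$ and write $T=T(\lambda)$.*

*(i) The interior of $\mathcal T(\lambda)$ is a (possibly empty) union of connected components of $\Omega_f$.*

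*(ii) Let $a\in\mathcal T(\lambda)$ belong to any other component of $\Omega_f$. Then, as $x\to0$, either*
$$
(1-u(a+x,T))^{p+1}=\frac{(p+1)^2\lambda f(a)}{8p}\,\frac{|\Pi x|^2+o(|x|^2)}{|\log|x||} \tag{1.3}
$$
*for some orthogonal projection $\Pi\neq0$, or*
$$
(1-u(a+x,T))^{p+1}=P(x)+o(|x|^m) \tag{1.4}
$$
*for some nonzero homogeneous polynomial $P\ge0$ of even degree $m\ge4$.*

Thus a nondegenerate interval can be a component of the touchdown set only if $f$ is analytic inside it and fails to be analytic at both of its endpoints. Touchdown on an open set is impossible for analytic profiles, and also for nowhere analytic ones.

**Corollary 1.4 (Analytic profiles).** *Assume (1.2) and let $f$ be real-analytic in $\Omega$. Then, for every $\lambda>\lambda^*$, the set $\mathcal T(\lambda)$ is thin and assertions (i)–(iii) of Theorem 1.1 hold.*

**Remark 1.5.** We obtain $\sigma$-finiteness of the $(n-1)$-dimensional measure, not finiteness. At a corner, and for nonanalytic $f$, we do not claim that the touchdown set is thin. What we prove there is Theorem 1.3 and Proposition 6.3.

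The difficulty in Theorem 1.1 is that $f$ cannot be differentiated, and there is no explicit solution to compare with. Freezing $f$ at a touchdown point $a$ leaves the forcing term $f(x)-f(a)$, which hides the higher order modes used in [V1, V2]. We differentiate with respect to the voltage instead. After a normalization, the quotient $\psi$ of the voltage derivative and the time derivative solves a *homogeneous* linear equation. Its final value at each touchdown point gives the slope of a parabola touching the graph of $T$ from above. Away from corners these slopes coincide, so the whole touchdown set lies in one level set of $\psi(\cdot,T)$. We control that level set by unique continuation at the singular time. Removing singular behavior along a monotone family is an idea known from the obstacle problem [Mo, FRS], where the mechanism is different.

Section 2 collects basic estimates, and Section 3 shows that diffusion is negligible near touchdown. Section 4 proves the unique continuation property. Section 5 analyzes a single touchdown point. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 and its corollary in Section 7.

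## 2. Basic estimates

Fix $\lambda>\lambda^*$ and write $T=T(\lambda)$, $\mathcal T=\mathcal T(\lambda)$, $t_0=T/2$ and $\tau=T-t$. Constants $c,C>0$ may depend on the solution. We set $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $\langle x\rangle=(1+|x|^2)^{1/2}$,
$$
Q_r(x,t)=B_r(x)\times(t-r^2,t),\qquad Q_r=Q_r(0,0).
$$
With $\Gamma$ the heat kernel of $\mathbb R^n$, the heat potential of a function $S$ is
$$
\mathcal GS(x,t)=\int_{-\infty}^t\int_{\mathbb R^n}\Gamma(x-\xi,t-s)S(\xi,s)\,d\xi\,ds.
$$

We move the voltage from the equation to the data by setting
$$
\ell=\lambda^{-1/(p+1)},\qquad v=\ell(1-u),\qquad w=\frac{v^{p+1}}{p+1},\qquad\phi=-w_t,\qquad\theta=\frac p{p+1}.
$$
Then $v=\ell$ on the parabolic boundary, and
$$
v_t-\Delta v=-fv^{-p}, \tag{2.1}
$$
$$
w_t-\Delta w=-\theta\frac{|\nabla w|^2}w-f, \tag{2.2}
$$
$$
\phi_t-\Delta\phi=-2\theta\frac{\nabla w}w\cdot\nabla\phi+\theta\frac{|\nabla w|^2}{w^2}\phi. \tag{2.3}
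$$
The linearized operator is $L=\partial_t-\Delta-pfv^{-p-1}$. We have $Lu_t=0$ and $u_t(\cdot,0)=\lambda f$. Hence (see [ES1, Lemma 3.4])
$$
u_t\ge c\,\delta(x)\quad\text{in }\Omega\times[t_0,T). \tag{2.4}
$$

The first lemma uses a variant of the auxiliary functions of [FM, GS]. For constant $f$ and $p>1$, compactness of $\mathcal T$ in $\Omega$ was proved by another method in [WY].

**Lemma 2.1 (Type I estimate).** *There is $\varepsilon>0$ such that, in $\Omega\times[t_0,T)$,*
$$
\phi\ge\varepsilon\ \text{ wherever }u\ge2/3,\qquad\text{and}\qquad w\ge\varepsilon\tau. \tag{2.5}
$$
*Moreover, $u$ extends continuously to $\overline\Omega\times[0,T]$, and $\mathcal T=\{w(\cdot,T)=0\}$ is a compact subset of $\Omega$.*

*Proof.* Let $g(u)=(1-u)^{-p}$, $h(u)=g(u)-1+3u$ and $k(u)=(3u-2)g'(u)-3g(u)$. There are $u_1<1$ and $A>0$ such that $k\ge0$ on $[u_1,1)$ and $\lambda fk\ge-A$ everywhere.

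Take a smooth function $0\le\chi\le1$, equal to $1$ on $\{\delta\le d\}$ and to $0$ on $\{\delta\ge2d\}$. Solve $-\Delta\zeta=A\chi$ with $\zeta=0$ on $\partial\Omega$, and fix $d>0$ so small that $0\le\zeta\le1$. Set $J=u_t-\varepsilon(h(u)-\zeta)$. Since $h''>0$ and $g'h-h'g=(3u-1)g'-3g$,
$$
LJ\ge\varepsilon\big[\lambda f\,(g'h-h'g-g'\zeta)+A\chi\big]\ge\varepsilon\big[\lambda fk(u)+A\chi\big].
$$
So $LJ\ge0$ outside the set $\{\delta>d,\ u<u_1\}$. On that set, $J\ge0$ for small $\varepsilon$, by (2.4). Likewise $J(\cdot,t_0)\ge0$ for small $\varepsilon$, because $h(u(\cdot,t_0))\le C\delta$. Finally, $J=0$ on $\partial\Omega$. The maximum principle gives $J\ge0$.

Thus $u_t\ge\varepsilon g(u)$ where $u\ge2/3$. After decreasing $\varepsilon$, this is the first part of (2.5). The second part follows by integration in time where $u\ge2/3$, and is trivial elsewhere.

Now $0\le u_t-\Delta u\le C\tau^{-\theta}$. For $t_1\le t<T$, the function $u(t)$ therefore differs by at most $C(T-t_1)^{1-\theta}$ from the Dirichlet heat flow of $u(t_1)$. Hence $u(t)$ converges uniformly as $t\to T$, and the remaining assertions follow. ∎

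**Lemma 2.2 (Harnack inequality up to the final time).** *For $K\ge0$ there are $A,C>1$, depending only on $n$ and $K$, with the following property. Let $z\ge0$ be $C^{2,1}$ and let $|b|\le K(t_*-t)^{-1/2}$ in $Q_{2AR}(x_0,t_*)$. Let $(x,t)\in Q_R(x_0,t_*)$.*

*(i) If $z_t\ge\Delta z+b\cdot\nabla z$, then $\min_{\overline B_{AR}(x_0)}z(\cdot,t_*-R^2)\le2z(x,t)$.*

*(ii) If $z_t=\Delta z+b\cdot\nabla z$, then $\sup_{B_R(x_0)}z(\cdot,t_*-2R^2)\le Cz(x,t)$.*

*Proof.* We may take $R=1$ and $(x_0,t_*)=(0,0)$. The function $\Phi=\langle x\rangle+2(n+K)(1-|t|^{1/2})$ satisfies $\Phi_t\ge\Delta\Phi+b\cdot\nabla\Phi$ for $-1\le t<0$. Let $A=4(1+n+K)$, and let $m$ be the minimum in (i). By comparison, $z\ge m(1-\Phi/A)$ in $B_A\times[-1,0)$. Since $\Phi\le A/2$ in $Q_1$, this proves (i).

For (ii), combine (i) with the usual Harnack inequality in $B_{2A}\times(-3,-1/2)$, where $b$ is bounded. ∎

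**Lemma 2.3 (Growth estimate).** *Let $v>0$ be a classical solution of (2.1) on the closure of $Q_{2R}(x_0,t_*)$, with $0\le f\le M$ and $\phi\ge\varepsilon>0$. Then*
$$
\sup_{Q_R(x_0,t_*)}w\le C\big(w(x_0,t_*)+R^2\big),\qquad C=C(n,p,M,\varepsilon).
$$

*Proof.* We have $w\ge\varepsilon(t_*-t)$, so $fv^{-p}\le C(t_*-t)^{-\theta}$. Let $H$ be the caloric function with the same parabolic boundary values as $v$. Then $0\le H-v\le CR^{2/(p+1)}$. By Harnack's inequality, $H(\cdot,t_*-R^2)\le CH(x_0,t_*)$ in $B_R(x_0)$. Since $v$ decreases in time, the lemma follows. ∎

The last lemma is classical.

**Lemma 2.4 (Thin sets).** *A thin set $S$ is covered by countably many Lipschitz hypersurfaces. If $S$ is also compact, then it is finite when $n=1$, and a finite union of spheres when it is radially symmetric.*

*Proof.* Fix a countable dense set of unit vectors. For each $a\in S$ there are a vector $e$ in this set and an integer $j$ such that
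$$
\Big|\frac{x-a}{|x-a|}-e\Big|\ge\frac1j\qquad\text{for all }x\in S\text{ with }0<|x-a|<1/j.
$$
Split $S$ according to $(e,j)$, and then into pieces of diameter less than $1/j$. The chords of a piece have directions bounded away from $\pm e$. Each piece is therefore a Lipschitz graph over a subset of $e^\perp$.

If $n=1$, every point of $S$ is isolated. If $S$ is radial and its radii accumulate at $|a|$, the limit directions at $a$ contain a hemisphere, so $S$ is not thin at $a$. ∎

## 3. Liouville theorem and ODE behavior

We deduce uniform ODE behavior from a Liouville theorem, following the scheme of Merle and Zaag [MZ]; see [No] for quenching. Step 1 below uses a device familiar from mean convex flows [Wh].

**Proposition 3.1 (Liouville theorem).** *Let $v>0$ solve (2.1) in $\mathbb R^n\times(-\infty,0)$, with $f\equiv\kappa\ge0$ and $\phi\ge\varepsilon>0$. Then $w+\kappa t$ is constant. In particular, $\kappa\ge\varepsilon$.*

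*Proof.* The hypotheses are invariant under $w\mapsto R^{-2}w(x_0+Rx,R^2t)$, and they imply $w\ge\varepsilon|t|$. By Lemma 2.3, $c\le v\le Cv(x,-1)$ in $Q_1(x,-1)$. Interior estimates then give $|\nabla v(x,-1)|\le Cv(x,-1)$. By scaling, $|\nabla w|/w\le C|t|^{-1/2}$, so Lemma 2.2 applies to (2.2) and (2.3).

**Step 1.** *The infimum $k$ of $\phi$ equals $\kappa$.* Take points with $\phi(x_j,t_j)\to k$, and put $R_j^2=2|t_j|+w(x_j,t_j)$. By (2.3), we may apply Lemma 2.2(i) to $\phi-k$. We get points $y_j$ with $|y_j-x_j|\le AR_j$ and $\phi(y_j,-R_j^2)\to k$. Lemma 2.3 gives $w(y_j,-R_j^2)\le CR_j^2$.

By the same lemma and monotonicity in time, the functions $w_j=R_j^{-2}w(y_j+R_jx,R_j^2t)$ satisfy
$$
\varepsilon|t|\le w_j\le C(1+|x|^2+|t|).
$$
A subsequence converges locally smoothly to a solution $w_\infty$ with $\phi_\infty\ge k=\phi_\infty(0,-1)$. By the strong maximum principle, $\phi_\infty\equiv k$ for $t\le-1$. Since $k>0$, (2.3) forces $\nabla w_\infty=0$ there, and (2.2) gives $k=\kappa$.

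**Step 2.** *Conclusion.* By Step 1, $w+\kappa t$ is nonnegative and nonincreasing in $t$. The function $z=w+\kappa t-\inf(w+\kappa t)$ solves $z_t=\Delta z-\theta w^{-1}\nabla w\cdot\nabla z$. For any two points $(x,t)$, $(x',t')$ and large $R$, Lemma 2.2(ii) gives
$$
z(x',t')\le z(x',-2R^2)\le Cz(x,t).
$$
As $\inf z=0$, we conclude that $z\equiv0$. ∎

We return to problem (1.1).

**Proposition 3.2 (ODE behavior).** *We have $f>0$ on $\mathcal T$, and*
$$
|\phi-f|+\frac{|\nabla w|^2}w+w|\nabla\phi|^2\to0\qquad\text{uniformly as }w\to0. \tag{3.1}
$$
*For every compact $K\subset\Omega$,*
$$
\sqrt\tau\,\sup_K\Big(\frac{|\nabla w|}w+\frac{|\nabla\phi|}\phi\Big)\to0\qquad\text{as }t\to T. \tag{3.2}
$$

*Proof.* Let $r_j^2=w(x_j,t_j)\to0$. Then $t_j\to T$, and we may assume that $x_j\to a\in\mathcal T$. By Lemma 2.1, $a\in\Omega$ and $\phi\ge\varepsilon$ near $(a,T)$.

For $t\le0$, set $w_j=r_j^{-2}w(x_j+r_jx,t_j+r_j^2t)$, and let $v_j$ be the corresponding solutions of (2.1). We have $w_j(0,0)=1$ and $w_j\ge\varepsilon|t|$. By Lemma 2.3, the $v_j$ are bounded on each $Q_R$. Also $|(\partial_t-\Delta)v_j|\le C|t|^{-\theta}$ with $\theta<1$. So on $Q_R$ each $v_j$ is the sum of a uniformly Hölder continuous heat potential and a uniformly bounded caloric function.

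A subsequence of $(w_j)$ therefore converges locally uniformly in $\mathbb R^n\times(-\infty,0]$. By Proposition 3.1, the limit is $1-f(a)t$, and $f(a)\ge\varepsilon$. In particular $w_j\ge1/2$ on $\overline Q_1$ for large $j$. Schauder estimates give $\nabla w_j\to0$ and $\partial_tw_j\to-f(a)$ on $\overline Q_{1/2}$. Interior estimates for (2.3) then give $\nabla\partial_tw_j(0,0)\to0$. This proves (3.1). Since $a$ can be any point of $\mathcal T$, it also proves that $f>0$ on $\mathcal T$.

Where $w$ is small, (3.2) follows from (3.1) and (2.5). Where $w$ is bounded below and $x\in K$, the bracket in (3.2) is bounded, by interior estimates and (2.4). ∎

## 4. Unique continuation at the touchdown time

By (3.2), the linear equations we shall meet have drifts of size $o(\tau^{-1/2})$. This size is critical for the scaling, so the results for bounded coefficients in [Po, Ch, AV] do not apply. We adapt the frequency function of Poon [Po].

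Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and scalar product of $L^2\big((4\pi)^{-n/2}e^{-|y|^2/4}dy\big)$. In this space, $\mathcal A=-\Delta+\frac12y\cdot\nabla$ is self-adjoint. Its eigenvalues are $m/2$, $m=0,1,\dots$, and the corresponding eigenfunctions are the Hermite polynomials of degree $m$.

### 4.1. From weighted to uniform estimates

**Lemma 4.1.** *Let $z_j\in C^{2,1}(\mathbb R^n\times[-2,0))$ have polynomial growth in $x$. Suppose that, for some $k\ge0$ and $\epsilon_j\to0$,*
$$
|\partial_tz_j-\Delta z_j|\le\epsilon_j|t|^{-1/2}\big(|\nabla z_j|+|z_j|+\langle x\rangle^k\big),\qquad\sup_{-2\le t\le-1}\|z_j(\cdot,t)\|\to0.
$$
*Then $z_j\to0$ uniformly in $Q_1$.*

*Proof.* Local $L^2$–$L^\infty$ estimates in $Q_1(x,-1)$ give $|z_j(x,-1)|\le o(1)e^{|x|^2/6}$. Set
$$
\Phi=\exp\Big(\frac{|x|^2}{1+4|t|+|t|^{1/2}}+(4n+2)(1-|t|^{1/2})\Big).
$$
For $-1\le t<0$, a direct computation gives
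$$
\Phi\ge e^{|x|^2/6},\qquad|\nabla\Phi|\le2|x|\Phi,\qquad\Phi_t-\Delta\Phi\ge|t|^{-1/2}\Big(1+\frac{|x|^2}{72}\Big)\Phi.
$$
Hence, for large $j$,
$$
\Phi_t-\Delta\Phi-\epsilon_j|t|^{-1/2}(|\nabla\Phi|+\Phi)\ge c|t|^{-1/2}\langle x\rangle^k.
$$
The maximum principle yields $|z_j|\le o(1)\Phi$ in $\mathbb R^n\times[-1,0)$. ∎

### 4.2. Flat points and points of finite order

Let $D\subset\mathbb R^n$ be open and connected. We call $z\in C^{2,1}(D\times(t_1,T))$ *admissible* if, on each compact subset of $D$ and for $t$ close to $T$, it is bounded and satisfies
$$
|z_t-\Delta z|\le\epsilon(\tau)\tau^{-1/2}|\nabla z|+C|z|+Ce^{-c/\tau},\qquad\lim_{\tau\to0}\epsilon(\tau)=0. \tag{4.1}
$$
A point $a\in D$ is called

- *flat* if $|z|\le Ce^{-c/\tau}$ near $(a,T)$, for some $c,C>0$;
- *tame* if, for some $\nu\in(0,1/2)$, inequality (4.1) holds with $\epsilon(\tau)=C\tau^\nu$ in the region $|x-a|\le\tau^{1/2-\nu}$.

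**Proposition 4.2 (Unique continuation).** *Let $z$ be admissible.*

*(i) Either all points of $D$ are flat, or none is.*

*(ii) If $a$ is tame and not flat, and $z$ is continuous up to $t=T$, then $z(a+x,T)=P(x)+o(|x|^m)$ for some nonzero homogeneous polynomial $P$ of degree $m\ge0$.*

*Proof.* **Step 1.** *Localization.* Let $B_{4\rho}(a_0)\subset\subset D$. Let $\chi$ be a cutoff function equal to $1$ on $B_{2\rho}(a_0)$ and supported in $B_{3\rho}(a_0)$. Interior estimates in $Q_{\sqrt\tau}(x,t)$ give $|\nabla z|\le C\tau^{-1/2}$ on the support of $\chi$. For $a\in B_\rho(a_0)$, the function $\hat z=\chi z$ therefore satisfies, in $\mathbb R^n$,
$$
|\hat z_t-\Delta\hat z|\le\epsilon(\tau)\tau^{-1/2}|\nabla\hat z|+C|\hat z|+Ce^{-c/\tau}+C\tau^{-1/2}\mathbf 1_{\{|x-a|\ge\rho\}}. \tag{4.2}
$$
We may assume that $|\hat z|\le1$. With $\tau=e^{-s}$, put
$$
\zeta(y,s)=\hat z(a+\sqrt\tau\,y,\,T-\tau),\qquad E=\zeta_s+\mathcal A\zeta.
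$$
Then $E=\tau(\hat z_t-\Delta\hat z)$ is bounded. Moreover, there is $\mu>0$ such that, as $s\to\infty$ and uniformly in $a\in B_\rho(a_0)$,
$$
\|E\|\le o(1)\big(\|\nabla\zeta\|+\|\zeta\|\big)+\exp(-\mu e^s). \tag{4.3}
$$

**Step 2.** *The frequency.* Let $M=-\log\|\zeta\|^2\in[0,\infty]$. Where $M<\infty$, let
$$
N=1+\frac{\|\nabla\zeta\|^2}{\|\zeta\|^2},\qquad X=\mathcal A\zeta-(N-1)\zeta.
$$
Since $\langle X,\zeta\rangle=0$, we find
$$
M'=2(N-1)-\frac{2\langle E,\zeta\rangle}{\|\zeta\|^2},\qquad
N'=\frac{2\langle X,E\rangle-2\|X\|^2}{\|\zeta\|^2}\le\frac{\|E\|^2}{2\|\zeta\|^2}. \tag{4.4}
$$
If $M(s)\le\mu e^s$, then (4.3) gives $\|E\|^2\le\eta(s)N\|\zeta\|^2$, where $\eta(s)\to0$ is independent of $a$. Fix $s_0$ large, so that in particular $\eta\le1/4$ for $s\ge s_0$. Then
$$
N'\le\eta N,\qquad N-2\le M'\le3N\qquad\text{whenever }s\ge s_0\text{ and }M\le\mu e^s. \tag{4.5}
$$

**Step 3.** *Proof of (i).* Let $\mu'=\mu/13$. We claim that $a$ is flat if and only if
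$$
M(s)\ge\mu'e^s\quad\text{for all }s\ge s_0+1. \tag{4.6}
$$
If (4.6) holds, then $\int_{B_r(a)}z^2\,dx\le Ce^{-\mu'/(2\tau)}$ for a small fixed $r$. Local $L^2$–$L^\infty$ estimates show that $a$ is flat.

Suppose instead that $M(s_1)<\mu'e^{s_1}$ for some $s_1\ge s_0+1$. Let $s_2$ minimize $M(s)-\mu'e^{s_1}(s-s_1)$ on $[s_1-1,s_1]$. Since $M\ge0$, we have $s_2>s_1-1$. Hence $M(s_2)$ and $M'(s_2)$ are at most $\mu'e^{s_1}\le e\mu'e^{s_2}$. By (4.5), and because $s_0$ is large, $M(s_2)$ and $N(s_2)$ are at most $3\mu'e^{s_2}$.

For $s\ge s_2$, as long as $M\le\mu e^s$, (4.5) gives $N\le3\mu'e^s$, and then $M\le12\mu'e^s<\mu e^s$. So (4.5) holds for all $s\ge s_2$. Since $\eta(s)\to0$, we obtain
$$
M(s)+N(s)=O(e^{\sigma s})\quad\text{for every }\sigma>0. \tag{4.7}
$$
A flat point has $M\ge ce^s$ for large $s$, so $a$ is not flat. This proves the claim.

Condition (4.6) is closed with respect to $a$, whereas flatness is an open condition. Since $D$ is connected, (i) follows.

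**Step 4.** *Proof of (ii).* At a tame point, splitting $\mathbb R^n$ at $|y|=e^{\nu s}$ gives
$$
\|E\|\le Ce^{-\nu s}\big(\|\nabla\zeta\|+\|\zeta\|\big)+C\exp(-ce^{2\nu s}).
$$
By (4.7), the last term is at most $e^{-\nu s}\|\zeta\|$ for large $s$. Then (4.4) gives $N'\le Ce^{-2\nu s}N$. Therefore $N$ is bounded, $M=O(s)$ and $\|E\|\le Ce^{-\nu s}\|\zeta\|$.

The number $\sigma_0=\sup\{\sigma:\|\zeta\|=O(e^{-\sigma s})\}$ is thus finite. Choose $\sigma\in(\sigma_0,\sigma_0+\nu)$ with $2\sigma\notin\mathbb N$. Then $\|E\|=O(e^{-\sigma s})$, and variation of constants gives
$$
\Big\|\zeta-\sum_{k<2\sigma}e^{-ks/2}H_k\Big\|=O(e^{-\sigma s}),\qquad\mathcal AH_k=\tfrac k2H_k.
$$
As $\sigma>\sigma_0$, there is a first index $m$ with $H_m\neq0$. The function $\mathcal P(x,t)=|t|^{m/2}H_m(x/|t|^{1/2})$, $t<0$, is a caloric polynomial. Its trace $P=\mathcal P(\cdot,0)$ is the leading part of $H_m$, so $P\neq0$.

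Apply Lemma 4.1 to $r^{-m}\hat z(a+rx,T+r^2t)-\mathcal P(x,t)$ as $r\to0$. Its hypotheses follow from the expansion above and from (4.2); after rescaling, the last term of (4.2) is at most $Cr|t|^{-1/2}|x|^m$. Letting $t\to0$ in the conclusion proves (ii). ∎

## 5. Behavior near a touchdown point

We now show that $\mathcal T$ is thin at a touchdown point unless the drift is subcritical there. The analysis of the neutral mode goes back to [FK, FL, V1] for blow-up and to [FG] for quenching.

**Proposition 5.1 (Dichotomy).** *Let $a\in\mathcal T$. Then either (1.3) holds, or there are $\gamma,\nu\in(0,1/2)$ such that, near $(a,T)$,*
$$
|w-f(a)\tau|\le C(\tau+|x-a|^2)^{1+\gamma}, \tag{5.1}
$$
$$
\frac{|\nabla w|}w+\frac{|\nabla\phi|}\phi\le C\tau^{\nu-1/2}\quad\text{for }|x-a|\le\tau^{1/2-\nu}. \tag{5.2}
$$

In the second case we call $a$ *degenerate*. In the first case $\mathcal T$ is thin at $a$, with the polynomial $|\Pi x|^2$.

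*Proof.* Let $\kappa=f(a)>0$, $\gamma=\alpha/6$ and $z=w-\kappa\tau$. Then
$$
z_t-\Delta z=-\theta\frac{\nabla w}w\cdot\nabla z-(f-\kappa). \tag{5.3}
$$
For $s\ge s_0$, with $s_0$ large, and $r=e^{-s/2}$, put $\omega(s)=r^{-2}\sup_{Q_r(a,T)}|z|$. By (3.1), $\phi\to\kappa$ and $\nabla\sqrt w\to0$ as $(x,t)\to(a,T)$. Hence $\omega(s)\to0$.

**Step 1.** *The case where $e^{\gamma s}\omega(s)$ is bounded.* Then (5.1) holds. Let $\nu=\gamma/4$ and $|x-a|\le\tau^{1/2-\nu}$. Consider on $Q_1$ the function
$$
\tilde z(x',t')=\tau^{-1}z(x+\sqrt\tau\,x',\,t+\tau t').
$$
It is $O(\tau^\nu)$ by (5.1), and $f(x+\sqrt\tau\,\cdot)-\kappa$ is $O(\tau^\nu)$ in $C^\alpha(B_1)$. We apply $L^q$ estimates and then Schauder estimates to (5.3). They show that $\nabla\tilde z$ and $\partial_{t'}\tilde z$ are $O(\tau^\nu)$ on $\overline Q_{1/2}$. By (2.3), the same is true of $\nabla\partial_{t'}\tilde z(0,0)$. This is (5.2).

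From now on we assume that $e^{\gamma s}\omega(s)$ is unbounded, and we prove (1.3).

**Step 2.** *The equation for the neutral mode.* Define
$$
h(s)=e^{-\gamma s}+\sup_{\sigma\ge s_0}e^{-\gamma(s-\sigma)_+}\omega(\sigma).
$$
Then $h\ge\omega$, the function $h$ is nonincreasing and tends to $0$, and $e^{\gamma s}h(s)$ is nondecreasing and tends to $\infty$. Also $e^{-\alpha s/2}\le h^3$.

Let $\hat z=\chi z$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on a ball $B_\rho(a)$. Put $\varphi(y,s)=\tau^{-1}\hat z(a+\sqrt\tau\,y,T-\tau)$, with $\tau=e^{-s}$. Using $\omega$ at the radius $\sqrt\tau\langle y\rangle$, and then interior estimates for (5.3), we obtain
$$
|\varphi|+|\nabla\varphi|\le Ch(s)\langle y\rangle^3 .
$$
Where $\chi=1$ we have $\kappa+\varphi=w/\tau\ge\varepsilon$. Therefore
$$
\varphi_s+(\mathcal A-1)\varphi=-\frac\theta\kappa|\nabla\varphi|^2+O\big(h^3\langle y\rangle^9\big). \tag{5.4}
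$$
In the region $|y|\ge ce^{s/2}$ both estimates are trivial, because $\varphi$, $\nabla\varphi$ and the left side of (5.4) are $O(e^s)$.

The right side of (5.4) has norm $O(h^2)$. Write the projection of $\varphi$ on the kernel of $\mathcal A-1$ as
$$
\varphi_0=y\cdot B(s)y-2\operatorname{tr}B(s),
$$
with $B$ symmetric and $|B|\le Ch$. We integrate the modes of degree $0$ and $1$ backward from $s=\infty$, using that $h$ is nonincreasing. We integrate the modes of degree at least $3$ forward. On these, the semigroup has norm at most $C(1+s^{-1/2})e^{-s/2}$ from weighted $L^2$ to weighted $H^1$, while $h(\sigma)^2\le e^{2\gamma(s-\sigma)}h(s)^2$ for $\sigma\le s$, with $2\gamma<1/2$. The result is
$$
\|\varphi-\varphi_0\|+\|\nabla(\varphi-\varphi_0)\|\le Ch^2. \tag{5.5}
$$
Since $|\nabla\varphi_0|^2=4y\cdot B^2y$, projecting (5.4) on the kernel gives
$$
B'=-\frac{4\theta}\kappa B^2+O(h^3). \tag{5.6}
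$$

With $r=e^{-s/2}\to0$, apply Lemma 4.1 to
$$
h(s)^{-1}\big[r^{-2}\hat z(a+rx,T+r^2t)-x\cdot B(s)x-2t\operatorname{tr}B(s)\big].
$$
The weighted norms tend to zero by (5.5) and (5.6). The differential inequality follows from (5.3) and (3.2): the term $f-\kappa$ contributes $O(h^2\langle x\rangle)$, and the cutoff contributes $O(r|t|^{-1/2}|x|^3)$. We conclude that
$$
\sup_{Q_r(a,T)}\big|z-(x-a)\cdot B(s)(x-a)+2\tau\operatorname{tr}B(s)\big|=o(h(s))\,r^2. \tag{5.7}
$$
Since $z(\cdot,T)\ge0$, this implies $B\ge-o(h)I$. Setting $\beta=\operatorname{tr}B$ and using (5.7) again, we get
$$
\omega\le C\beta+o(h). \tag{5.8}
$$

**Step 3.** *We have $\beta\ge ch$ for large $s$.* Given a large $s$, choose $\sigma$ with
$$
h(s)\le2e^{-\gamma(s-\sigma)_+}\omega(\sigma).
$$
Since $e^{\gamma s}h(s)\to\infty$, we have $\sigma\to\infty$ as $s\to\infty$. Also $h(\sigma)\le2\omega(\sigma)$. So (5.8) gives $\beta(\sigma)\ge2c_1\omega(\sigma)\ge c_1h(s)$, for a fixed $c_1>0$.

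If $\sigma\le s$, then $h(s')\le2e^{-\gamma(s'-\sigma)}\omega(\sigma)$ for $s'\in[\sigma,s]$. Since $|\beta'|\le Ch^2$,
$$
\beta(s)\ge\beta(\sigma)-C\omega(\sigma)^2\ge c_1\omega(\sigma)\ge c_1h(s)/2.
$$
If $\sigma>s$, then (5.6) gives $\beta'\le-c\beta^2+Ch(s)^3$ on $[s,\sigma]$. Thus $\beta'<0$ wherever $\beta\ge c_1h(s)$. Going backward from $\sigma$, we get $\beta(s)\ge c_1h(s)$.

**Step 4.** *Conclusion.* The quantities $h$, $\beta$ and $|B|$ are now comparable. By (5.6), $-C\beta^2\le\beta'\le-c\beta^2$, so all three are comparable to $1/s$. As a function of $\sigma=\log s$, the matrix $G=4\theta sB/\kappa$ is bounded, is bounded away from zero, and satisfies
$$
\frac{dG}{d\sigma}=G-G^2+O(e^{-\sigma}).
$$
The derivative of $\operatorname{tr}(G^2/2-G^3/3)$ is $|G-G^2|^2+O(e^{-\sigma})$. So the Lipschitz function $|G-G^2|^2$ is integrable, and hence tends to zero. The eigenvalues of $G$ therefore approach $\{0,1\}$.

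Let $\Pi(\sigma)$ be the spectral projection of $G$ for the eigenvalues larger than $1/2$. It is a smooth function of $G$, and its derivative vanishes in the directions that commute with $G$. Hence $\Pi'=O(e^{-\sigma})$, and $G$ converges to an orthogonal projection $\Pi\ne0$. We now take $t=T$ and $|x-a|=r$ in (5.7). Since $s=2|\log r|$ and $(1-u)^{p+1}=(p+1)\lambda w$, we obtain (1.3). ∎

## 6. Proof of Theorems 1.1 and 1.2

### 6.1. The derivative with respect to the voltage

Denote by $v^\ell$ the solution of (2.1) equal to $\ell$ on the parabolic boundary. Its existence time is $\mathsf T(\ell)=T(\ell^{-p-1})$. By smooth dependence [He, Section 3.4], the map $(\ell',t)\mapsto v^{\ell'}(\cdot,t)\in C(\overline\Omega)$ is smooth for $0<t<\mathsf T(\ell')$. Set
$$
Y=\partial_\ell v^\ell,\qquad U=-v_t=\phi v^{-p},\qquad\psi=Y/U.
$$
We have $LY=LU=0$. Since $Y=1$ on the parabolic boundary, $Y\ge1$. The quotient solves
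$$
\psi_t=\Delta\psi+b\cdot\nabla\psi,\qquad b=2\frac{\nabla U}U=2\frac{\nabla\phi}\phi-2\theta\frac{\nabla w}w. \tag{6.1}
$$
By (3.2), $\sqrt\tau\,|b|\to0$ locally uniformly in $\Omega$.

**Lemma 6.1.** *The function $\psi$ extends continuously to $\Omega\times[t_0,T]$. Its final value $q=\psi(\cdot,T)\ge0$ tends to $\infty$ at $\partial\Omega$.*

*Proof.* By Lemma 2.1, $pfv^{-p-1}\le M$ in a collar $\{\delta\le d\}$, for some $M,d>0$. Take $\xi\in C^2(\overline\Omega)$ supported in this collar, with $\xi=1-M\delta^2$ near $\partial\Omega$. Then $L\xi\ge M-C\delta\ge0$ near $\partial\Omega$, and $L\xi\ge-C$ everywhere.

Since $L(tU)=U\ge c\delta$, we have $L(\xi+C_1tU)\ge0$ in $\Omega\times[t_0,T)$ for large $C_1$. Also $Y(\cdot,t_0)-\xi\le C\delta$. The maximum principle gives $Y\le\xi+C_1tU$ for large $C_1$. Hence $\psi$ is bounded on $K\times[t_0,T)$ for each compact $K\subset\Omega$.

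Apply Lemma 2.2(ii) to $\sup\psi-\psi$ and to $\psi-\inf\psi$ in $Q_{2AR}(x,T)$, and add the results. For small $R$ this gives
$$
\operatorname*{osc}_{Q_R(x,T)}\psi\le(1-C^{-1})\operatorname*{osc}_{Q_{2AR}(x,T)}\psi,
$$
and continuity up to $T$ follows. Finally, boundary estimates give $U\le C\delta$ near $\partial\Omega$, up to time $T$. So $q\ge c/\delta$ there. ∎

The next proposition links $q$ to the touchdown time. It is the key to both theorems.

**Proposition 6.2 (Upper tangents to the touchdown time).** *For every $a\in\mathcal T$ and all small $h\in\mathbb R$,*
$$
\mathsf T(\ell+h)\le\mathsf T(\ell)+q(a)h+Ch^2. \tag{6.2}
$$
*In particular, if $\lambda$ is not a corner, then $q$ is constant on $\mathcal T$.*

*Proof.* Let $h\ne0$ be small and let $|\sigma|\le(q(a)+1)|h|$. Put $\tilde v(x,t)=v^{\ell+h}(x,t+\sigma)$. By Taylor's formula and $Y\ge1$, there is $C_1>0$, independent of $h$ and $\sigma$, such that
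$$
\tilde v-v\le kY-\sigma U,\qquad k=h+C_1h^2, \tag{6.3}
$$
at $t=t_0$. This inequality also holds on $\partial\Omega$, where it reads $h\le k$. By convexity of $v\mapsto v^{-p}$,
$$
L(\tilde v-v)=-f\big[\tilde v^{-p}-v^{-p}+pv^{-p-1}(\tilde v-v)\big]\le0.
$$
So (6.3) persists for $t\ge t_0$, as long as both solutions exist.

Choose $\sigma=kq(a)+h^2$, and suppose that $\mathsf T(\ell+h)\ge T+\sigma$. Then $\tilde v>0$ for $t<T$. Dividing (6.3) by $U$ gives
$$
0<\frac vU(a,t)+k\psi(a,t)-\sigma,\qquad t_0\le t<T.
$$
By (2.5), $v/U=(p+1)w/\phi\to0$ at $x=a$ as $t\to T$. In the limit we find $0\le-h^2$, which is false. Hence $\mathsf T(\ell+h)<T+\sigma$, which proves (6.2).

In terms of the voltage, (6.2) reads
$$
T(\lambda+h)\le T(\lambda)-\frac{\ell\,q(a)}{(p+1)\lambda}\,h+Ch^2.
$$
If $q$ takes two values on $\mathcal T$, we use the larger one for $h>0$ and the smaller one for $h<0$. This shows that $\lambda$ is a corner. ∎

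**Proposition 6.3 (Level sets).** *For every $\lambda>\lambda^*$ and $q_0\in\mathbb R$, the set $\mathcal T\cap\{q=q_0\}$ is thin, and $\{q=q_0\}$ has empty interior.*

*Proof.* By (6.1) and Lemma 6.1, $z=\psi-q_0$ is admissible in $\Omega$. It has no flat point near $\partial\Omega$, since $q\to\infty$ there. By Proposition 4.2(i), it has no flat point at all.

Let $a\in\mathcal T$. If (1.3) holds, then $\mathcal T$ itself is thin at $a$. Otherwise $a$ is tame, by (5.2), and Proposition 4.2(ii) shows that $\{q=q_0\}$ is thin at $a$. This proves the first assertion.

Points of $\Omega\setminus\mathcal T$ are also tame, because $b$ is bounded near them. So the interior of $\{q=q_0\}$ contains no such point. It is therefore contained in the thin set $\mathcal T\cap\{q=q_0\}$, and must be empty. ∎

### 6.2. Proof of Theorem 1.1

By Proposition 6.2, $\mathcal T\subset\{q=q_0\}$ for some $q_0\ge0$. By Proposition 6.3, $\mathcal T$ is thin. Assertions (i)–(iii) follow from Lemma 2.4. ∎

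### 6.3. Proof of Theorem 1.2

Let $q_0$ be the value of $q$ on $\mathcal T$, and set $Z=Y-q_0U=U(\psi-q_0)$. Sign changes are counted in the variable $x$ in case (i), and in the variable $|x|$ in case (ii).

**Step 1.** *For $0<t<T$, the function $Z(\cdot,t)$ changes sign at most $2k$ times.* We use Sturm's theorem (see [An] and [QS, Section 52]): for a one-dimensional or radial solution of $Z_t=\Delta Z+c(x,t)Z$, with $c$ bounded, which is continuous up to the parabolic boundary and positive on $\partial\Omega$, the number of sign changes does not increase in time.

We have $LZ=0$, $Z=1$ on $\partial\Omega$ and $Z(\cdot,0)=1-q_0\ell^{-p}f$. To have continuous data, let $Z_j$ solve the same linear problem with initial value $1-q_0\ell^{-p}\min(f,j\delta)$. The set $\{Z_j(\cdot,0)<0\}$ is either empty or of the form $\{f>c\}\cap\{\delta>c/j\}$. It thus consists of at most $k$ intervals. So $Z_j(\cdot,t)$ changes sign at most $2k$ times. Since $Z_j(\cdot,t)\to Z(\cdot,t)$ for $t>0$, the claim follows.

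**Step 2.** *Each touchdown point, or sphere, forces a sign change.* By Theorem 1.1, there are finitely many of them. Surround them by intervals $I$ (in case (ii), by annuli or a ball) with disjoint closures in $\Omega$. By Proposition 6.3 we can arrange that $q\neq q_0$ on each $\partial I$. Choose $t_1\in(t_0,T)$ such that $\psi\neq q_0$ on each $\partial I\times[t_1,T]$.

Suppose that $Z(\cdot,t_1)\ge0$ in one of the sets $I$. Then $\psi-q_0\ge c>0$ on $\partial I\times[t_1,T]$. By the strong maximum principle, $\psi(\cdot,t_2)>q_0$ on $\overline I$ for a fixed $t_2\in(t_1,T)$. Equation (6.1) has no zero order term, so $\psi-q_0$ stays above a positive constant on $\overline I\times[t_2,T]$. This contradicts $q=q_0$ on $\mathcal T\cap I$. The case $Z(\cdot,t_1)\le0$ is excluded in the same way.

Hence $Z(\cdot,t_1)$ changes sign in each $I$, and Step 1 concludes the proof. ∎

## 7. Proof of Theorem 1.3 and Corollary 1.4

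### 7.1. An approximate solution touching down on a ball

The construction uses an iteration on shrinking complex domains, as in the abstract Cauchy–Kovalevskaya theorem [Ni]. We stop it after about $c/\tau$ steps.

**Lemma 7.1.** *Let $a\in\Omega_f$ and $\kappa=f(a)>0$. There are a ball $B$ centered at $a$ and a $C^{2,1}$ function $\bar w$ such that, in $B$ and for small $\tau$,*
$$
c\tau\le\bar w\le C\tau,\qquad|\nabla\bar w|\le C\tau,\qquad
\Big|\bar w_t-\Delta\bar w+\theta\frac{|\nabla\bar w|^2}{\bar w}+f\Big|\le Ce^{-c/\tau}.
$$

*Proof.* Put $\mathcal N(W)=\Delta W-\theta\,\nabla W\cdot\nabla W/W$. For $\bar w=\tau W(x,\tau)$, equation (2.2) becomes
$$
\partial_\tau(\tau W)=f-\tau\mathcal N(W). \tag{7.1}
$$
Extend $f$ holomorphically to a complex ball $\{|x-a|<\rho\}$ on which $|f-\kappa|\le\kappa/4$. Let $d(x)=\rho-|x-a|$.

Suppose that $V$ and $W$ are holomorphic in the ball of center $x$ and radius $r$, with values within $\kappa/2$ of $\kappa$. Then Cauchy's estimates give
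$$
|\mathcal N(V)-\mathcal N(W)|(x)\le C_0r^{-2}\sup|V-W|,\qquad C_0=C_0(n). \tag{7.2}
$$
Let $A=9C_0$ and $G_j=\{(x,\tau):d(x)>0,\ \tau>0,\ 4Aj\tau<d(x)^2\}$. Define
$$
W_{-1}=\kappa,\qquad W_{j+1}=f-\frac1\tau\int_0^\tau\sigma\,\mathcal N(W_j)(x,\sigma)\,d\sigma,\qquad D_j=W_j-W_{j-1}.
$$
We claim that, for $j\ge0$, the function $W_j$ is well defined and holomorphic in $x$ on $G_j$, and that
$$
|D_j|\le\frac\kappa4\Big(\frac{Aj\tau}{d^2}\Big)^j\le\kappa\,4^{-j-1}\quad\text{on }G_j. \tag{7.3}
$$
For $j=0$ we have $W_0=f$, and (7.3) means $|f-\kappa|\le\kappa/4$.

Assume the claim up to the index $j$. Then $W_j$ and $W_{j-1}$ stay within $\kappa/3$ of $\kappa$ on $G_j$. Let $(x,\tau)\in G_{j+1}$ and $r=d(x)/(3(j+1))$. For $|x'-x|<r$ we have $d(x')^2\ge\frac j{j+1}d(x)^2$, so $(x',\sigma)\in G_j$ for $0<\sigma\le\tau$. By (7.2),
$$
|D_{j+1}|\le\frac1\tau\int_0^\tau\sigma\,\frac{A(j+1)^2}{d^2}\,\frac\kappa4\Big(\frac{A(j+1)\sigma}{d^2}\Big)^jd\sigma\le\frac\kappa4\Big(\frac{A(j+1)\tau}{d^2}\Big)^{j+1}.
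$$
This proves the claim.

Let $c_2=\rho^2/(32A)$, and let $B$ be the real ball $B_{\rho/4}(a)$. For $x\in B$ and $j\tau\le2c_2$, the function $D_j$ and its first two space derivatives are $O(4^{-j})$. For $j\ge1$, the same is true of
$$
\partial_\tau(\tau D_j)=-\tau\big(\mathcal N(W_{j-1})-\mathcal N(W_{j-2})\big).
$$
Take a smooth function $0\le\chi\le1$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Set
$$
W=f+\sum_{j\ge1}\chi(j\tau/c_2)D_j,\qquad\bar w=\tau W.
$$
On $B$, the function $W$ is real, $|W-\kappa|\le\kappa/3$ and $|\nabla W|\le C$.

Given $\tau$, let $J=\lfloor c_2/\tau\rfloor$. The error of $W_J$ in (7.1) is $\tau(\mathcal N(W_J)-\mathcal N(W_{J-1}))=O(4^{-J})$. The terms with $j>J$ change this error by $O(4^{-J})$, since $\tau\partial_\tau[\chi(j\tau/c_2)]$ is bounded. The lemma follows. ∎

### 7.2. Touchdown on an open set forces analyticity

The point is that, on such a set, (2.3) becomes a closed equation for $\phi$ in which $f$ does not appear. We extend its solution to complex $x$ by deforming contours, a classical method for elliptic equations [Mor].

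**Lemma 7.2.** *The interior of $\mathcal T$ is contained in $\Omega_f$.*

*Proof.* Let $O$ be a ball whose closure lies in the interior of $\mathcal T$. By Proposition 3.2, $\phi\to f>0$ and $\sqrt\tau\,|\nabla\phi|\to0$ uniformly near $\overline O$ as $t\to T$. Moreover,
$$
w=\tau\bar\phi,\qquad\text{where }\ \bar\phi(x,t)=\frac1\tau\int_t^T\phi(x,s)\,ds.
$$
Thus $\nabla w/w=\nabla\bar\phi/\bar\phi$ in (2.3).

**Step 1.** *We have $|\nabla\phi|\le C\tau^{-1/4}$ in $O$.* For $a\in O$ and small $r$, let $m(r)=\sup_{Q_r(a,T)}\sqrt\tau\,|\nabla\phi|$. In $Q_r(a,T)$, the right side of (2.3) is bounded by $Cm(r)^2/\tau$. Let $V$ be the heat potential of its restriction to this cylinder. Then
$$
|\nabla V|\le Cm(r)^2\int_\tau^\infty(\sigma-\tau)^{-1/2}\sigma^{-1}d\sigma\le Cm(r)^2\tau^{-1/2}.
$$
The function $\nabla(\phi-V)$ is caloric in $Q_r(a,T)$ and bounded by $Cm(r)\tau^{-1/2}$. By the local $L^1$–$L^\infty$ estimate, it is bounded by $Cm(r)/r$ in $Q_{r/2}(a,T)$. Therefore
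$$
m(\vartheta r)\le C\vartheta\,m(r)+Cm(r)^2,\qquad0<\vartheta\le1/2.
$$
Since $m(r)\to0$ uniformly in $a$, we can fix $\vartheta$ so that $m(\vartheta r)\le\vartheta^{1/2}m(r)$ for all small $r$. Hence $m(r)\le Cr^{1/2}$ uniformly in $a\in O$, which is the claim.

**Step 2.** *An integral equation.* Fix $a\in O$ and let $g(x,t)=f(a)^{-1}\phi(a+rx,T+r^2t)-1$. Put
$$
[g]=\sup\big(|g|+|t|^{1/4}|\nabla g|\big).
$$
By Step 1, the value $\eta$ of this norm over $Q_3$ tends to zero with $r$. Denoting by $\bar g$ the time average of $g$ over $(t,0)$, we have
$$
g_t-\Delta g=F(g):=-2\theta\frac{\nabla\bar g\cdot\nabla g}{1+\bar g}+\theta\frac{\nabla\bar g\cdot\nabla\bar g}{(1+\bar g)^2}(1+g).
$$
For $[g_1],[g_2]\le1/2$,
$$
|t|^{1/2}|F(g_1)-F(g_2)|\le C([g_1]+[g_2])\,[g_1-g_2]. \tag{7.4}
$$
Multiply $g$ by a cutoff function equal to $1$ in $Q_2$ and vanishing near the parabolic boundary of $Q_3$. We obtain
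$$
g=\mathcal G\big(\mathbf 1_{Q_1}F(g)+E\big)\quad\text{in }Q_1, \tag{7.5}
$$
where $E$ vanishes outside $Q_3\setminus Q_1$ and $|E|\le C\eta|t|^{-1/2}$. From now on $E$ is regarded as given.

**Step 3.** *Complex extension of heat potentials.* Let $d(x,t)=\min(1-|x|,1+t)_+$ and
$$
\mathcal D=\{(x+iy,t):(x,t)\in Q_1,\ |y|<d(x,t)/4\}.
$$
Let $S$ vanish outside $Q_3$. Suppose that $S|_{Q_1}$ extends to a continuous function on $\mathcal D$, holomorphic in space, and that $|S|\le|t|^{-1/2}$ on $Q_3\cup\mathcal D$. We claim that $\mathcal GS$ has such an extension too, with $[\mathcal GS]\le C$ on $\mathcal D$.

For $s<t$, the integral $\int\Gamma(x+iy-\xi,t-s)S(\xi,s)\,d\xi$ is an entire function of $x+iy$. Let $(x+iy,t)\in\mathcal D$. By Cauchy's theorem on the lines parallel to $y$, we may move the contour to
$$
\xi+i\varpi(\xi)y,\qquad\varpi(\xi)=\min\big(1,d(\xi,s)/d(x,t)\big).
$$
Only points of $Q_1$ are moved, they stay in $\mathcal D$, and the Jacobian is bounded. Moreover,
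$$
(1-\varpi)|y|\le\tfrac14\big(|x-\xi|+t-s\big).
$$
On the new contour we thus have
$$
|\Gamma|+(t-s)^{1/2}|\nabla\Gamma|\le C(t-s)^{-n/2}e^{-|x-\xi|^2/(8(t-s))}.
$$
Integrating in $\xi$ and $s$ gives $|\mathcal GS|\le C$ and
$$
|\nabla\mathcal GS|\le C\int_{-9}^t(t-s)^{-1/2}|s|^{-1/2}ds\le C|t|^{-1/4}.
$$
This proves the claim.

**Step 4.** *Conclusion.* The time slices of $\mathcal D$ increase with $t$. So $\bar g$ and $F(g)$ are defined for functions on $\mathcal D$, and (7.4) holds there. For small $\eta$, the right side of (7.5) is therefore a contraction on a ball $\{[g]\le C\eta\}$ in each of two spaces: the continuous functions on $\mathcal D$ that are holomorphic in space, and the functions on $Q_1$ that are continuous together with their space gradient.

By uniqueness in the second space, $g$ is the restriction of the fixed point in the first. Hence, as $t\to0$, the functions $g(\cdot,t)$ are holomorphic and uniformly bounded in a fixed complex neighborhood of $0$. By Montel's theorem, their limit $f(a+r\,\cdot)/f(a)-1$ is analytic near $0$. ∎

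### 7.3. Proof of Theorem 1.3

Let $a\in\mathcal T\cap\Omega_f$. By Proposition 3.2, $f(a)>0$. Take $B$ and $\bar w$ from Lemma 7.1, and set $z=w-\bar w$. Then $z(\cdot,T)=w(\cdot,T)$ and
$$
z_t-\Delta z=-\theta\frac{\nabla w+\nabla\bar w}w\cdot\nabla z+\theta\frac{|\nabla\bar w|^2}{w\bar w}\,z+O(e^{-c/\tau}).
$$
By (2.5), the functions $|\nabla\bar w|/w$ and $|\nabla\bar w|^2/(w\bar w)$ are bounded. So $z$ is admissible in $B$, by (3.2), and every degenerate touchdown point in $B$ is tame, by (5.2). Proposition 4.2(i) leaves two cases.

*Case 1: all points of $B$ are flat.* Then $B\subset\mathcal T$.

*Case 2: no point of $B$ is flat.* By Propositions 5.1 and 4.2(ii), every point of $\mathcal T\cap B$ satisfies (1.3) or (1.4). In (1.4), $m>2$ by (5.1), and $P\ge0$ forces $m$ to be even. In particular, $B$ contains no interior point of $\mathcal T$.

If $a\in\Omega_f$ is a limit of interior points of $\mathcal T$, then Case 1 must hold at $a$. Together with Lemma 7.2, this shows that the interior of $\mathcal T$ is an open and relatively closed subset of $\Omega_f$. This is assertion (i). At a touchdown point in any other component of $\Omega_f$, Case 2 holds, which gives (ii). ∎

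### 7.4. Proof of Corollary 1.4

Here $\Omega_f=\Omega$ is connected, and it is not contained in $\mathcal T$, by Lemma 2.1. By Theorem 1.3, every touchdown point satisfies (1.3) or (1.4). Hence $\mathcal T$ is thin, and Lemma 2.4 applies. ∎
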